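\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\let\mc\mathcal
\let\la\lambda
\let\La\Lambda
\let\ga\gamma
\let\Ga\Gamma
\let\al\alpha
\let\si\sigma
\let\Si\Sigma
\let\on\operatorname
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\T{{\mathbb T}}
\def\cS{{\mc S}}
\def\cE{{\mc E}}
\def\cK{{\mc K}}
\def\cL{{\mc L}}
\def\cM{{\mc M}}
\def\cN{{\mc N}}
\def\cO{{\mc O}}
\def\cV{{\mc V}}
\def\Hom{\on{Hom}}
\def\Gr{\on{Gr}}
\def\ma{\langle m,\al\rangle}

\begin{document}

\title[Bethe ansatz equations of toric quivers]
{Bethe ansatz equations of toric Calabi--Yau quivers\\ and spectral curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

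\begin{abstract}
We consider the unframed Bethe ansatz equations of the quiver of an arbitrary toric Calabi--Yau threefold, with $N$ roots at each node. We parametrize the solutions of the XXX equations by points of affine Grassmannians attached to the mirror curve, and the solutions of the XXZ equations by solitons on that curve. For the elliptic equations of the superconformal index with generic parameters we construct the direct and inverse spectral transforms. As a consequence we find all their isolated solutions, for every toric quiver and every $N$.
\end{abstract}

\maketitle

\noindent
Keywords: Bethe ansatz equations, dimer models, tau-functions, spectral curves

{\small\tableofcontents}

\section{Introduction}

The Bethe ansatz equations of a quiver are equations for the zeros of a collection of functions, one function at each node. If the quiver has no framing, the equations are degenerate and their solutions come in families. For example, the XXX equations of $\widehat{\mathfrak{sl}_\ell}$ with the trivial representation say that
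\begin{equation}\label{KV}
\frac{y_{n-1}(u+1)\,y_n(u-1)\,y_{n+1}(u)}{y_{n-1}(u)\,y_n(u+1)\,y_{n+1}(u-1)}=-1
\end{equation}
at every root $u$ of the polynomial $y_n$, $n\in\Z/\ell$. Krichever and Varchenko \cite{KV} described the solutions of \eqref{KV} and the commuting flows acting on them. Their tool was the three-term linear problem of \cite{KLWZ}.

That linear problem is the Kasteleyn equation of the hexagonal lattice. The quiver of any toric Calabi--Yau threefold is dual to a doubly periodic bipartite graph $\Ga$, and its Bethe ansatz equations have the form
\begin{equation}\label{BAE}
\prod_{k=1}^{l}\frac{y_{g_k}(u)}{y_{g'_k}(u)}=\la_f\qquad\text{at the zeros $u$ of $y_f$}.
\end{equation}
Here $f$ is a face of $\Ga$ and $g_1,g_1',\dots,g_l,g_l'$ are its neighbors in cyclic order. A period of $\Ga$ shifts the argument of the functions. For polynomials these are the unframed equations associated with quiver Yangians, cf.\ \cite{GLY}. For theta functions of order $N$ they are the equations in the Bethe ansatz formula for the superconformal index of a toric quiver gauge theory with gauge groups $SU(N)$, see \cite{CKW,BM}.

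Little is known about the elliptic equations in general. Hong and Liu \cite{HL} found solutions for $\C^3$ whose zeros fill a coset of a finite group, and such solutions exist for every toric quiver \cite{GP}. It was conjectured in \cite{AHL,BR} that for $\C^3$ there are no other isolated solutions. For necklace quivers a larger list was proposed in \cite{AGMZ}. Complete solutions have been obtained for a few quivers and small $N$, see \cite{BR,DGZ,EFK}.

In this paper we solve equations \eqref{BAE} for an arbitrary minimal graph $\Ga$ and $N$ zeros at each face. Let $F$ be the number of faces and $n$ the number of zig-zag paths of $\Ga$ on the torus.

In the XXX case the twist $(\la_f)$ defines a curve $\Si\subset(\C^\times)^2$, the mirror curve, and the shifts define an invariant vector field on $(\C^\times)^2$. If $\Si$ is smooth, the solutions are parametrized by a product of affine Grassmannians, one for each point where the field is tangent to $\Si$. Singular curves are treated as well, see Theorem \ref{thm XXX}. For generic parameters on the hypersurface $\prod_f\la_f=(-1)^F$, the number of $d$-dimensional components of the space of solutions is the coefficient of $X^NY^d$ in
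\begin{equation}\label{tri}
\Big(\sum_{k\geq0}X^{k(k+1)/2}\,Y^k\Big)^F,
\end{equation}
see Theorem \ref{thm count}. In the XXZ case with generic parameters every solution is a multi-soliton solution on $\Si$, see Theorem \ref{thm XXZ}.

In the elliptic case we study the reduced equations of \cite{BR,EFK} with generic chemical potentials. We prove that the solutions correspond bijectively to rank one sheaves on certain $N$-sheeted covers of the elliptic curve, subject to an open condition, see Theorem \ref{thm ell}. A solution is isolated exactly when its cover has genus one, and then it is of Hong--Liu type, see Theorem \ref{thm iso}. If the zig-zag paths generate the homology of the torus, the number of isolated solutions up to a common translation is
\begin{equation}\label{num}
N^{\,n-3}\sum_{d\,|\,N}d\,.
\end{equation}
For $\C^3$ this is the count conjectured in \cite{AHL,BR}. For necklace quivers it shows that the list in \cite{AGMZ} is complete. For the conifold with $N=2,3$ and the suspended pinch point with $N=2$ it gives the numbers $6,12,12$ reported in \cite{EFK}.

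The method is the same in all cases. We glue the spaces of functions on the zeros of the $y_f$ into a local system of rank $N$ on $\Ga$, and \eqref{BAE} says that this local system is flat. Several ingredients have predecessors. For $N=1$ the matrices of Section \ref{sec gauge} are the Coulomb gauges of \cite{KLRR}. Matrices with a rank one condition were related to an adelic Grassmannian in \cite{W} and to equations \eqref{KV} in \cite{Ka}. Spectral curves of elliptic pole systems were introduced in \cite{Kr} and interpreted by the Fourier--Mukai transform in \cite{BN}. The theta functions of our inverse transform are those of Fock's formula for dimer weights \cite{Fo}.

\begin{rem}
We do not treat unequal degrees. In the XXX case they require a special twist, see Lemma \ref{lem deg}; the nontrivial solutions in \cite{KV} are of that kind. We also do not enumerate the covers of genus greater than one.
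\end{rem}

The paper is organized as follows. In Section \ref{sec eq} we define the equations. In Section \ref{sec inc} we reformulate the XXX and XXZ equations in terms of matrices and of rational curves in a Grassmannian, and in Section \ref{sec sol} we solve them. Section \ref{sec ell} is on the spectral transform for the elliptic equations, and Section \ref{sec iso} is on their isolated solutions.

\section{Bethe ansatz equations of a bipartite graph}\label{sec eq}

\subsection{Minimal graphs}

Let $\Ga$ be a connected bipartite graph in the plane, invariant under a lattice $\La\cong\Z^2$, with finite quotient and with discs as faces. Let $B$ and $W$ be its sets of black and white vertices. Edges are oriented from black to white. A {\it corner} is a face together with one of its vertices. We draw the zig-zag paths as curves through the midpoints of the edges. Two of them pass through each edge and one crosses each corner.

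We assume that $\Ga$ is {\it minimal} in the sense of \cite{GK}: in the plane the zig-zag paths are not closed, have no self-intersections, and form no parallel bigons. We use the following facts from \cite{GK,Fo}.
\begin{enumerate}
\item[(M1)] On the torus the $n$ zig-zag paths are simple closed curves. Their classes are the primitive boundary vectors of a convex lattice polygon $\Delta$, and $F=2\on{Area}\Delta$. Every convex lattice polygon occurs.
\item[(M2)] We have $|B/\La|=|W/\La|$. For any nonzero periodic edge weights the determinant of the Kasteleyn matrix has Newton polygon $\Delta$. In particular it is nonzero, and the same is true for any sublattice of finite index.
\item[(M3)] For generic periodic weights this determinant defines a generic curve with Newton polygon $\Delta$. No entry of the adjugate matrix vanishes identically on the curve, by the formulas of \cite{Fo} for the kernel and cokernel.
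\end{enumerate}
The dual graph of $\Ga/\La$ is a quiver of the threefold with toric diagram $\Delta$.

\subsection{XXX and XXZ equations}

Let $b_1,w_1,\dots,b_l,w_l$ be the vertices of a face $f$ in counterclockwise order. Let $g_k$ and $g_k'$ be the faces across the edges $e_k=b_kw_k$ and $e_k'=b_{k+1}w_k$. Fix a $\La$-periodic collection of numbers $\la_f\in\C^\times$, the {\it twist}.

Assign a monic polynomial $y_f(x)$ to each face in the plane. The collection $y$ is {\it admissible} if the polynomials of adjacent faces are coprime. It is a {\it solution} if it is admissible and
\begin{equation}\label{bae}
\prod_k y_{g_k}\equiv\la_f\prod_k y_{g_k'}\pmod{y_f}\qquad\text{for all } f.
\end{equation}
For simple roots this is \eqref{BAE}. Let $\La$ act on $\C$ by $m\cdot x=q(m)x+h(m)$. In the XXX case $q=1$ and $h:\La\to\C$ is a nonzero homomorphism. In the XXZ case $h=0$ and $q:\La\to\C^\times$ is a character. A solution is {\it periodic} if $m$ takes the roots of $y_f$ to the roots of $y_{f+m}$. Equations \eqref{KV} arise from the hexagonal lattice with $\la_f=-1$.

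Put
\begin{equation}\label{zeta}
\zeta=(-1)^F\prod_{f\bmod\La}\la_f\,.
\end{equation}

\begin{lem}\label{lem deg}
If the XXX equations have a periodic solution with $\deg y_f=k_f$, then $\prod_{f\bmod\La}\la_f^{k_f}=\pm1$. Hence for a very general twist with $\zeta=1$ all degrees are equal.
\end{lem}

\begin{proof}
Multiply equations \eqref{BAE} over all roots and all faces modulo $\La$. Each edge contributes $\on{Res}(y_f,y_g)/\on{Res}(y_g,y_f)=\pm1$.
\end{proof}

From now on all $y_f$ have the same degree $N\geq1$.

\subsection{Kasteleyn operator}

Choose numbers $c_e\in\C^\times$ on the edges in the plane so that
\begin{equation}\label{c}
\la_f=\prod_k(-c_{e_k}/c_{e_k'}).
\end{equation}
They exist and are unique up to rescaling at the vertices. Let $\C[B]$ be the vector space with basis $B$ and $\C^B$ the space of all functions on $B$, and similarly for $W$. The Kasteleyn operator $Kb=\sum_{e=bw}c_e\,w$ maps $\C[B]$ to $\C[W]$ and $\C^B$ to $\C^W$.

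Since the twist is periodic, every $m\in\La$ lifts to an operator $\ga:v\mapsto t_v\cdot(v+m)$ on vertices such that $t_wc_e=t_bc_{e+m}$ for all $e=bw$. The lift commutes with $K$ and is unique up to a scalar. The lifts span a twisted group algebra $A$ of $\La$. The number of edges on the torus has the parity of $F$, so the lifts $\ga_1,\ga_2$ of a basis of $\La$ have commutator $\zeta^{\pm1}$.

\section{Incarnations of the XXX and XXZ equations}\label{sec inc}

\subsection{Matrix Coulomb gauges}\label{sec gauge}

A {\it Coulomb gauge of rank $N$} is an $N$-dimensional space $V$ with operators $U_f$, vectors $i_w\in V$ and covectors $j_b\in V^*$ such that
\begin{equation}\label{gauge}
U_f-U_g=c_e\,i_w\,j_b
\end{equation}
for every edge $e=bw$ with the face $f$ on its left and $g$ on its right.

\begin{thm}\label{thm gauge}
An admissible collection $y$ is a solution if and only if $y_f=\det(x-U_f)$ for some Coulomb gauge. The gauge is unique up to a unique isomorphism.
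\end{thm}

\begin{proof}
We use the following fact and its dual. If $i$ is a cyclic vector of $U$, then a covector $\varphi$ is determined by the characteristic polynomial of $U-i\varphi$.

Let $P$ be the space of polynomials of degree less than $N$, and $j\in P^*$ the coefficient of $x^{N-1}$. Let $C_f\psi=x\psi-j(\psi)y_f$ be multiplication by $x$ modulo $y_f$. At a black vertex $b$ place the space $V_b=P$ with the covector $j_b=j$ and the operators $C_f$ of the adjacent faces. At a white vertex $w$ place $V_w=P^*$ with the vector $i_w=j$ and the transposed operators.

For an edge $e$ as in \eqref{gauge} we have $C_f-C_g=(y_g-y_f)j$. By admissibility the vector $(y_g-y_f)/c_e$ is cyclic for $C_f$. Hence there is a unique isomorphism $V_b\to V_w$ that intertwines the operators of $f$ and sends this vector to $i_w$. By the fact above it also intertwines the operators of $g$. We obtain a local system on $\Ga$.

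Along the boundary of a face $f$ identify each $V_{b_k}$ with $\C[x]/(y_f)$. The transport $V_{b_k}\to V_{w_k}\to V_{b_{k+1}}$ commutes with $x$ and sends $y_{g_k}/c_{e_k}$ to $-y_{g_k'}/c_{e_k'}$. So the monodromy around $f$ is multiplication by $\la_f\prod_k y_{g_k'}/y_{g_k}$. Thus $y$ is a solution exactly when the local system is trivial. In that case all the spaces are identified with one space $V$, and \eqref{gauge} holds.

Conversely, take a gauge with admissible $y$. The vector $i_w$ is cyclic for $U_f$ and the covector $j_b$ is cyclic for its transpose. Otherwise $U_f$ and $U_g$ would agree on a nonzero invariant quotient or subspace. Hence $V$, with the data at any vertex $v$, is uniquely isomorphic to $V_v$, compatibly with the isomorphisms along the edges. So the local system is trivial and the gauge is the one just constructed.
\end{proof}

Summing \eqref{gauge} around the vertices we see that the map $i:\C[W]\to V$ vanishes on the image of $K$, and that the map $j:V\to\C^B$ satisfies $Kj=0$.

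Let $y$ be periodic and let $\ga$ be a lift of $m$. The data $U'_{f+m}=q(m)U_f+h(m)$, $i'=q(m)\,i\ga^{-1}$, $j'=\ga j$ form another gauge of $y$. By uniqueness there is a unique operator on $V$, also denoted by $\ga$, such that
\begin{equation}\label{per}
U_{f+m}=\ga\,(q(m)U_f+h(m))\,\ga^{-1},\qquad i\ga=q(m)\,\ga i,\qquad j\ga=\ga j.
\end{equation}
This makes $V$ an $A$-module. Taking the determinant of a commutator we get the following corollary.

\begin{cor}
If a periodic solution of degree $N$ exists, then $\zeta^N=1$.\qed
\end{cor}

\subsection{Spectral module}

Let $\zeta$ be a root of unity of order $r$. The center $Z$ of $A$ is the ring of Laurent polynomials in $z_k=\ga_k^r$, $k=1,2$. Put $\T=\on{Spec}Z$. By (M2) the operator $K$ is injective on $\C[B]$. The {\it spectral module} is the $A$-module
\[
\cS=\C[W]/K\,\C[B].
\]
It is supported on a curve $\Si\subset\T$. For $\zeta=1$ this is the mirror curve $\det K=0$. Denote by $[w]\in\cS$ the class of $w$.

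\begin{lem}\label{lem ext}
Let $V$ be a finite-dimensional $A$-module. Then $\Hom_A(V,\cS)=0$. For every extension of $A$-modules $0\to\cS\to\cE\xrightarrow{\pi}V\to0$ there are unique linear sections $\si_f:V\to\cE$ and a unique $j\in\Hom_A(V,\C^B)$ with $Kj=0$ such that
\begin{equation}\label{sigma}
\si_{f+m}=\ga\,\si_f\,\ga^{-1},\qquad \si_f-\si_g=c_e\,[w]\,j_b\,.
\end{equation}
Every such $j$ comes from exactly one extension.
\end{lem}

\begin{proof}
The cohomology of $\La$ is computed by equivariant cochains on the cell decomposition of the plane dual to $\Ga$. The $\La$-modules $\Hom(V,\C[B])$ and $\Hom(V,\C[W])$ are free, so their cohomology lies in degree two. Summation over all 2-cells identifies it with $\Hom_A(V,\C^B)$ and $\Hom_A(V,\C^W)$. The long exact sequence gives $\Hom_A(V,\cS)=0$ and
\[
\on{Ext}^1_A(V,\cS)=H^1(\La,\Hom(V,\cS))\cong\{j\in\Hom_A(V,\C^B)\mid Kj=0\}.
\]
For such $j$ the coboundary of the cochain $e\mapsto c_e\,w\,j_b$ is zero at the white 2-cells. At a black 2-cell $b$, suitably oriented, it is $(Kb)j_b$. Hence $e\mapsto c_e[w]j_b$ is a cocycle whose class corresponds to $j$.

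Given an extension, choose any equivariant family of sections. Their differences form a cocycle representing the extension. So we can achieve \eqref{sigma} by adding an equivariant 0-cochain, and that cochain is unique because $H^0=0$.
\end{proof}

\subsection{Rational curves in the adelic Grassmannian}

Let $\cK$ be the localization of $\cS$ at all elements of $Z$ that act injectively on it. By Lemma \ref{lem ext}, $\cK/\cS$ is a union of finite-dimensional modules. For any extension $\cE$ as above the inclusion $\cS\subset\cK$ extends uniquely to a module map $\cE\to\cK$. Its kernel $T$ is the largest finite-dimensional submodule of $\cE$.

Consider submodules $M\subset\cS\subset M'\subset\cK$ with $\dim M'/M<\infty$. The {\it adelic Grassmannian} is the union of the Grassmannians of vector subspaces lying between such $M$ and $M'$. A {\it Bethe curve of degree $N$} is a morphism $x\mapsto L_x$ of Pl\"ucker degree $N$ from $\PP^1$ to one of these Grassmannians such that
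\begin{equation}\label{curve}
L_\infty=\cS,\qquad \ga L_x=L_{m\cdot x}\quad\text{for every lift $\ga$ of $m\in\La$}.
\end{equation}
Apply Lemma \ref{lem ext} to the extension $M'$ and put $H_f=\si_f(M'/\cS)$. This is a complement to $\cS$ in $M'$. The {\it tau-function} of the face $f$ is
\begin{equation}\label{tau}
\tau_f(L)=\det\big(L/M\to M'/(M+H_f)\big).
\end{equation}
It is a section of the Pl\"ucker line bundle that does not vanish at $\cS$. Its restriction to a Bethe curve of degree $N$ is therefore a polynomial in $x$ of degree $N$. Let $y_f$ be the corresponding monic polynomial.

\begin{thm}\label{thm curve}
The map $(L_x)\mapsto(y_f)$ is a bijection from the Bethe curves of degree $N$ with admissible $y$ to the periodic solutions of degree $N$.
\end{thm}

\begin{proof}
Call a {\it pair} an extension $\cE$ of an $N$-dimensional module $V$ by $\cS$, together with a linear map $\nabla:\cE\to V$ such that
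\begin{equation}\label{nabla}
\nabla\ga=\ga\,(q(m)\nabla+h(m)\pi).
\end{equation}
By Lemma \ref{lem ext} the formulas $U_f=\nabla\si_f$, $i_w=\nabla[w]$ identify pairs with gauges on $A$-modules that satisfy \eqref{per}, $iK=0$, and $Kj=0$. By Section \ref{sec gauge}, the periodic solutions correspond to the pairs with admissible polynomials $\det(x-U_f)$.

Call a pair {\it reduced} if for every $x\in\C$ the map $\nabla-x\pi$ is surjective and is injective on $T$. Admissible pairs are reduced. Indeed, a covector vanishing on the image of $\nabla-x\pi$ is an eigenvector of all transposed $U_f$ with eigenvalue $x$. If $\xi\in T$, then $\si_f\pi\xi=\xi$ for all $f$, by uniqueness in Lemma \ref{lem ext} applied to $\cS\oplus T$. So $\nabla\xi=x\pi\xi$ gives $U_f\pi\xi=x\pi\xi$ for all $f$. Both cases contradict admissibility.

It remains to identify reduced pairs with Bethe curves. Given a reduced pair, let $M$ be the kernel of $i$ on $\cS$, and $M'$ the image of $\cE$ in $\cK$. We have an exact sequence of vector bundles on $\PP^1$,
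\begin{equation}\label{res}
0\to\cL\to\bar\cE\otimes\cO\xrightarrow{\ \nabla-x\pi\ }V\otimes\cO(1)\to0,\qquad\bar\cE=\cE/M.
\end{equation}
The fibers of $\cL$ embed into $M'/M$. They define a curve of degree $N$, and \eqref{nabla} gives \eqref{curve}.

Conversely, a Bethe curve gives a subbundle $\cL\subset(M'/M)\otimes\cO$, which is a sum of line bundles of nonpositive degrees. Such a bundle has a resolution \eqref{res}, unique up to a unique isomorphism, with $\bar\cE=H^0(\cL^\vee)^*$. The inclusion of $\cL$ factors through a unique map $\bar\cE\to M'/M$. The lifts $\ga$ act on $\cL$, hence on $\bar\cE$ and on $V=\bar\cE/\cL_\infty$. Since $\ga$ covers $x\mapsto q(m)x+h(m)$, equation \eqref{nabla} holds. Then $\cE=\bar\cE\times_{M'/M}M'$ is a reduced pair. By uniqueness of the resolution the two constructions are inverse to each other.

Finally, $\si_f(V)$ maps into $H_f$, by uniqueness in Lemma \ref{lem ext}. Hence \eqref{tau} is the determinant of $\cL\to(\bar\cE/\si_fV)\otimes\cO$. By \eqref{res} it is proportional to $\det((\nabla-x\pi)\si_f)=\det(U_f-x)$.
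\end{proof}

All these constructions can be carried out in algebraic families.

\section{Solution of the XXX and XXZ equations}\label{sec sol}

\subsection{XXX equations and affine Grassmannians}

The formula $\partial\ga=h(m)\ga$ defines a derivation of $A$ and an invariant vector field on $\T$. Assume that no component of $\Si$ is an orbit of $\partial$. This is automatic if $h$ is injective.

Fix $p\in\Si$. Choose linear combinations $s,t$ of the functions $\log(z_k/z_k(p))$ that are local coordinates with $\partial s=0$, $\partial t=1$. The elements $\ga_k\,(z_k/z_k(p))^{-1/r}$ are killed by $\partial$ and generate a matrix algebra $\on{Mat}_r$. The completion of $A$ at $p$ is $\on{Mat}_r\otimes\C[[s,t]]$. So the completion of $\cS$ is $\C^r\otimes\cS_p$, where $\cS_p$ is the cokernel of a square matrix over $\C[[s,t]]$. We take the determinant of this matrix as the local equation of $\Si$. Then $\cS_p$ is a free $\C[[s]]$-module. Its rank $n_p$ is the intersection multiplicity of $\Si$ with the orbit of $\partial$ through $p$.

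Let $\Gr_p$ be the set of $\C[[s]]$-lattices in $\cS_p[s^{-1}]$ of index zero relative to $\cS_p$. This is the affine Grassmannian of $SL(n_p)$. Put
\[
\Gr_p^\circ=\{L\in\Gr_p\mid\lim_{x\to\infty}e^{xt}L=\cS_p\},
\]
and let $\deg L$ be the degree of the curve $x\mapsto e^{xt}L$.

\begin{thm}\label{thm XXX}
{\rm(i)} The Bethe curves of the XXX equations correspond bijectively to collections $(L_p\in\Gr_p^\circ)_{p\in\Si}$ with $L_p=\cS_p$ for almost all $p$. The curve of a collection is
\begin{equation}\label{Lx}
L_x=\{\xi\in\cK\mid\xi_p\in\C^r\otimes e^{xt}L_p\ \text{ for all } p\},
\end{equation}
and its degree is $r\sum_p\deg L_p$.

{\rm(ii)} If $\Si$ is smooth at $p$, then $\Gr_p^\circ=\Gr_p$. On the Schubert cell labeled by an $n_p$-core partition $\mu$ we have $\deg L=|\mu|$.
\end{thm}

\begin{proof}
Let $(\cE,\nabla)$ be the pair of a Bethe curve. By \eqref{nabla} we have $\nabla(a\xi)=a\nabla\xi+(\partial a)\pi\xi$ for $a\in A$. If an ideal $I\subset Z$ kills $V$, then $\nabla$ kills $I^2\cE$. Derivations kill idempotents, so $\nabla$ is a sum of maps between the completions of $\cE$ and $V$ at the points of $\T$. Each of them commutes with $\on{Mat}_r$ and with $s$, and $\nabla t=t\nabla+\pi$. Hence $(\nabla-x\pi)e^{xt}=e^{xt}\nabla$, and $L_x$ has the form \eqref{Lx}. Conversely, a lift of $m$ acts at $p$ as an element of $\on{Mat}_r$ times $e^{h(m)t+\kappa s}$ with $\kappa\in\C$. So \eqref{Lx} satisfies \eqref{curve}. This proves (i).

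Let $\Si$ be smooth at $p$. If $n_p=1$, then $\Gr_p$ is a point. Otherwise $t$ is a coordinate on $\Si$ and $\cS_p\cong\C[[t]]$. The limit of $e^{xt}L$ is $t$-invariant and has index zero, so it is $\C[[t]]$. The orders of the elements of $L$ form a subset of $\Z$ stable under adding $n_p$, which encodes the core $\mu$. The determinant of the projection $e^{xt}L\to\C[[t]]$ along $t^{-1}\C[t^{-1}]$ is a polynomial in $x$ of degree $|\mu|$, see \cite[Section 8]{SW}. This Pl\"ucker coordinate does not vanish at $x=\infty$, so $\deg L=|\mu|$.
\end{proof}

Theorems \ref{thm curve} and \ref{thm XXX} give all periodic solutions of degree $N$. The units of $\C[[s,t]]$ act on $\Gr_p^\circ$ and preserve the degree. This action defines commuting flows on the space of solutions.

\subsection{Generic parameters}

Let $\zeta=1$, and let the twist and $h$ be generic. By (M3) the curve $\Si$ is smooth, and its logarithmic Gauss map has degree $2\on{Area}\Delta=F$, see \cite{Mi}. So there are exactly $F$ points with $n_p>1$, and $n_p=2$ at each of them. By (M3), no entry of the adjugate of $K$ vanishes at these points.

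\begin{thm}\label{thm count}
For generic parameters with $\zeta=1$, the connected components of the space of periodic solutions of degree $N$ correspond to the representations
\[
N=\sum_{p}\frac{d_p(d_p+1)}2,\qquad d_p\in\Z_{\geq0},
\]
where $p$ runs over the $F$ tangency points. Each component is the bijective image of a nonempty open subset of $\C^{\sum d_p}$, and its generic point has simple roots.
\end{thm}

\begin{proof}
At a tangency point put $\rho=\sqrt s$, so that $\cS_p=\C[[\rho]]$. The 2-cores are the staircases $\mu_d=(d,d-1,\dots,1)$. The cell of $\mu_d$ consists of the lattices
\[
L=\exp\big(T_1\rho+T_3\rho^3+\dots+T_{2d-1}\rho^{2d-1}\big)\big(\rho^{-d}\C[[s]]+\rho^{d+1}\C[[s]]\big),
\]
and the $T_k$ are coordinates on it \cite{SW}. The flow $e^{xt}$ shifts $T_k$ by $a_kx$, where $a_1\neq0$. The numbers $\sum$-ing to $N$ in the statement are the multiplicities of the points $p$ in the module $V$, so they are locally constant on the space of solutions. It remains to show that each product of cells contains an admissible point with simple roots.

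Give $T_k$ the weight $k$. The Pl\"ucker coordinates of $L$ are, up to sign, the skew Schur functions of the shapes $\mu_d/\mu$. The one with $\mu=\varnothing$ is the Adler--Moser polynomial $\theta_d(T)$, and the one with $|\mu|=1$ is $\theta_d'=\partial\theta_d/\partial T_1$. By \cite{AM}, up to nonzero constants,
\[
\theta_{d+1}'\theta_{d-1}-\theta_{d+1}\theta_{d-1}'=\theta_d^2,\qquad
\theta_{d+1}=T_{2d+1}\theta_{d-1}+(\text{terms without }T_{2d+1}).
\]
A factor of $\theta_{d+1}$ not involving $T_{2d+1}$ would divide both $\theta_{d-1}$ and $\theta_d^2$. By induction all $\theta_d$ with $d\geq1$ are irreducible.

Put $\theta=\prod_p\theta_{d_p}(T_p)$. The space $H_f$ contains a unique element whose only pole is $\rho^{-1}$ at $p$. Let $\rho^{-1}+\eta_{f,p}+O(\rho)$ be its expansion at $p$. The Cauchy--Binet formula for \eqref{tau} gives
\[
\tau_f=\theta-\sum_p\eta_{f,p}\,\frac{\partial\theta}{\partial T_{p,1}}+(\text{terms of lower weight}).
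\]
Let $f,g$ be separated by an edge $e=bw$. By \eqref{sigma},
\[
\eta_{f,p}-\eta_{g,p}=c_e\,[w](p)\;j_b(\rho^{-1}).
\]
Here $j(\rho^{-1})$ is a nonzero element of the kernel of $K(p)$, since adding a pole is a nonsplit extension. The adjugate of $K(p)$ has no zero entries, so $\eta_{f,p}\neq\eta_{g,p}$.

It follows that no factor $\theta_{d_p}$ of $\theta$ with $d_p>0$ divides the top weight part of $\tau_f-\tau_g$. Hence $\tau_f$ and $\tau_g$ are coprime. Also $\tau_f$ is squarefree, because $\theta$ is. The polynomial $y_f(x)$ is a constant multiple of $\tau_f(T+ax)$. Therefore the resultant of $y_f,y_g$ and the discriminant of $y_f$ are nonzero polynomials in $T$. There are finitely many edges modulo $\La$, and the theorem follows.
\end{proof}

This proves formula \eqref{tri}. For example, for $F\geq3$ there are solutions of every degree, by Gauss's theorem on triangular numbers.

\subsection{XXZ equations and solitons}

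Let $\zeta=1$, so that $q$ is a point of $\T$. Let the twist be generic and $q$ very general. Then $q$ has infinite order. For every $k\geq1$ the curves $\Si$ and $q^{-k}\Si$ meet transversally at $F$ points, by the Kleiman and Kouchnirenko theorems. No orbit of $q$ contains three points of $\Si$. Indeed, otherwise a relation $p,q^kp,q^lp\in\Si$ would hold on a two-dimensional family of pairs $(p,q)$. Differentiating it, we would find that the logarithmic Gauss map is constant.

Call a point $p\in\Si\cap q^{-k}\Si$ a {\it soliton of degree $k$}.

\begin{thm}\label{thm XXZ}
The Bethe curves of degree $N$ of the XXZ equations form a disjoint union of tori $(\C^\times)^{S}$, where $S$ runs over the sets of solitons of total degree $N$. The periodic solutions form the open subset where $y$ is admissible. The number of $d$-dimensional tori is the coefficient of $X^NY^d$ in $\prod_{k\geq1}(1+X^kY)^F$.
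\end{thm}

\begin{proof}
By \eqref{nabla}, $\nabla$ maps the completion of $\cE$ at $p$ to the part of $V$ at $q^{-1}p$. So the curve is a product over the orbits of $q$. On one orbit identify the completed local rings by translation. Then $\pi$ and $\nabla$ are linear over this ring. Let $x^D$ multiply the component at $q^kp$ by $x^k$. We have $(\nabla-x\pi)x^D=x^{D+1}(\nabla-\pi)$. Hence $L_x=x^DL$ for $x\neq0$, where $L$ is a submodule. Conversely, any such curve with limit $\cS$ satisfies \eqref{curve}.

On an orbit with at most one point of $\Si$ the curve is constant. Let the orbit contain two points $p,q^kp$, $k\geq1$. By transversality the local ring is $\C[[a,b]]$, and the two completions of $\cS$ are its quotients $\C[[a]]$ and $\C[[b]]$. The limit of $x^DL$ is the sum of $L\cap\C((a))$ and the projection of $L$ to $\C((b))$. So $L$ is the graph of a module map $\C[[b]]\to\C((a))/\C[[a]]$. Such a map sends $1$ to $\kappa a^{-1}$ with $\kappa\in\C$. The curve is constant if $\kappa=0$ and has degree $k$ otherwise.
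\end{proof}

We do not claim that every one of these tori contains an admissible point.

\section{Spectral transform for the elliptic equations}\label{sec ell}

\subsection{Elliptic equations}

Let $\Pi=\Z+\tau\Z$, $E=\C/\Pi$, and let $\vartheta$ be the odd Jacobi theta function. For $s\in\C$ let $\cM(s)$ be the line bundle of degree $N$ on $E$ whose sections are the multiples of the products $\prod_{i=1}^N\vartheta(x-u_i)$ with $\sum u_i=s$. Put $Q_u=\cO_E((u)-(0))$.

Fix a number $\nu_\al\in\C$ for each zig-zag path $\al$ on the torus. To each vertex or face $v$ in the plane assign a vector $d_v$ in the lattice $\Z^n$ spanned by these paths. We set $d_{f_0}=0$ for one face $f_0$, and
\[
d_f=d_b+\al,\qquad d_w=d_f+\al
\]
whenever $\al$ crosses the corner $(f,b)$ or $(f,w)$, respectively. This is the discrete Abel map of \cite{Fo}. For $m\in\La$ we have $d_{v+m}=d_v+\sum_\al\ma\,\al$, where $\ma$ is the intersection number. Put
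\[
s_v=\sum_\al d_v(\al)\,\nu_\al,\qquad h(m)=\frac1N\sum_\al\ma\,\nu_\al,\qquad\cM_v=\cM(s_v).
\]
For an edge $bw$ between $f$ and $g$ we have $s_b+s_w=s_f+s_g$.

Consider nonzero sections $y_f\in H^0(\cM_f)$ up to scalars, with divisors $D_f$. The collection is {\it admissible} if the divisors of adjacent faces are disjoint. It is a {\it solution} if moreover, for each $f$, the elliptic function $\prod_ky_{g_k}/y_{g_k'}$ restricts to a constant $\la_f$ on the subscheme $D_f$. It is {\it periodic} if we can take $y_{f+m}(x)=y_f(x-h(m))$. Now the $\la_f$ are unknowns. The number $\zeta$ in \eqref{zeta} does not depend on the normalization of a periodic solution. We denote by $\mc B_N$ the variety of periodic solutions with $\zeta=1$.

\begin{rem}
The zeros of $y_f$, shifted by $s_f/N$, have zero sum. They are the holonomies of the gauge group $SU(N)$ at the node $f$. The arrow between $f$ and $g$ has chemical potential $(s_f-s_g)/N$, and the $\la_f$ are the Lagrange multipliers. The condition $\zeta=1$ is the additional equation of the group $SU(N)^F/\Z_N$. So $\mc B_N$ is defined by the reduced equations of \cite{BR,EFK}. It contains all their solutions with distinct zeros at which no factor of \eqref{BAE} vanishes.
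\end{rem}

Below we assume that $1,\tau$ and the $\nu_\al$ are linearly independent over $\Q$.

\subsection{Fourier--Mukai transform}

Let $\Phi$ be the Fourier--Mukai autoequivalence of the derived category of $E$, see \cite[Chapter 14]{Po}. We use the following properties.
\begin{enumerate}
\item[(F1)] $\Phi(\C_u)=Q_u$ and $\Phi(Q_{-u})=\C_u[-1]$. Torsion sheaves of length $N$ correspond to semistable bundles of rank $N$ and degree zero.
\item[(F2)] Line bundles of degree $N$ correspond to stable bundles of rank $N$ and degree $-1$. Line bundles of degree $-N$, shifted by $[1]$, correspond to stable bundles of rank $N$ and degree $1$.
\item[(F3)] Translation by $h$ corresponds to tensoring by $Q_h$, compatibly with addition of $h\in\C$.
\end{enumerate}

A {\it lattice system} is an $N$-dimensional space $\cV$ over the field $\C(E)$ with a vector bundle $V_v\subset\cV$ of rank $N$ on $E$ for each vertex or face $v$. We require that $\det V_{f_0}\cong\cO_E$, and that at each corner $V_b\subset V_f$, respectively $V_f\subset V_w$, with quotient $\C_{\nu_\al}$. Here $\al$ is the path crossing the corner. The system is {\it admissible} if all $V_f$ are semistable and the bundles of adjacent faces have no common Jordan--H\"older factor.

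\begin{thm}\label{thm FM}
Solutions, periodic or not, correspond bijectively to isomorphism classes of admissible lattice systems. The factors of $V_f$ are the $Q_u$ with $u\in D_f$. The automorphisms of an admissible system are scalars.
\end{thm}

\begin{proof}
Given a solution, choose $c_e$ as in \eqref{c}. For an edge $e=bw$ between $f$ and $g$, multiplication by $c_e/(y_fy_g)$ is an isomorphism $\cM_b\to\cM_w^{-1}(D_f+D_g)$. Its polar part along $D_f$ is an isomorphism
\begin{equation}\label{polar}
\cM_b|_{D_f}\longrightarrow\cM_w^{-1}(D_f)/\cM_w^{-1}.
\end{equation}
We take it with the sign plus if $f$ is on the left of $e$, and minus otherwise. The composite of these maps and their inverses around $f$ is $\la_f\prod_ky_{g_k'}/y_{g_k}=1$. So they identify all these sheaves with one sheaf $\cN_f$. We obtain morphisms
\begin{equation}\label{diag}
\cM_b\longrightarrow\cN_f\longrightarrow\cM_w^{-1}[1]
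\end{equation}
at the corners of $f$, the second being a connecting morphism. For each edge the composites through $\cN_f$ and $\cN_g$ agree. Indeed, their difference takes a section of $\cM_w^{-1}(D_f+D_g)$ to the connecting image of its full polar part, which is zero.

Let $V_b,V_f,V_w$ be the transforms of the terms of \eqref{diag}. They are bundles of rank $N$. The cones of the two morphisms are $\cM_b(-D_f)[1]$ and $\cM_w^{-1}(D_f)[1]$. Each is isomorphic to $Q_{-\nu_\al}[1]$, where $\al$ crosses the corner. By (F1) the maps $V_b\to V_f\to V_w$ are injective with the required cokernels. The commutative squares of the edges tile the plane, so all generic fibers are identified. We get an admissible lattice system. The freedom in the choice of $c_e$ does not change its isomorphism class.

Conversely, take an admissible system. By (M1) the two paths through an edge are different, so their points $\nu_\al$ are different. Hence the sequence
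\begin{equation}\label{seq}
0\to V_b\to V_f\oplus V_g\to V_w\to0
\end{equation}
is exact. A nonzero subsheaf of $V_b$ of nonnegative degree would give a common factor of $V_f$ and $V_g$. So $V_b$, which has degree $-1$, is stable. Dually $V_w$ is stable. In particular the automorphisms are scalars.

By (F1), (F2) and a comparison of determinants, $\Phi^{-1}$ gives a diagram \eqref{diag} with torsion sheaves $\cN_f$. The cone of $\cM_b\to\cN_f$ is a shifted line bundle. So this map is surjective and $\cN_f\cong\cM_b|_{D_f}$, where $D_f$ is the divisor of a section $y_f$ of $\cM_f$. Sequence \eqref{seq} becomes the triangle of an exact sequence
\[
0\to\cM_w^{-1}\to\cM_b\to\cN_f\oplus\cN_g\to0,
\]
whose first map is $y_fy_g/c_e$ for some $c_e\in\C^\times$. We have
$\on{Ext}^1(\cN_f,\cM_w^{-1})=\Hom(\cN_f,\cM_w^{-1}(D_f)/\cM_w^{-1})$.
Therefore the maps \eqref{polar}, with their signs, are the composites of identifications of both sides with $\cN_f$. Their composite around $f$ is then the identity. So $y$ is a solution, and the system is the one constructed from $y$.
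\end{proof}

By (F3) a solution is periodic exactly when there are isomorphisms of systems
\begin{equation}\label{gam}
\ga_m:V_v\otimes Q_{h(m)}\to V_{v+m},\qquad m\in\La.
\end{equation}
They are unique up to scalars and are induced by the lifts of $m$ acting on \eqref{diag}. So their commutator is $\zeta^{\pm1}$. For $\zeta=1$ we choose them multiplicatively in $m$. After a rational trivialization of the $Q_{h(m)}$, regular and invertible at the points $\nu_\al$, they are commuting operators on $\cV$. They serve as Lax matrices, with the spectral parameter on $E$.

\subsection{Direct and inverse transforms}

A {\it spectral datum} $(C,\pi,P,\cL)$ consists of
\begin{enumerate}
\item[(a)] an integral projective curve $C$ with a map $\pi:C\to E$ of degree $N$;
\item[(b)] smooth points $P_\al\in\pi^{-1}(\nu_\al)$ such that
\begin{equation}\label{cond}
\cO_C\Big(\sum_\al\ma P_\al\Big)\cong\pi^*Q_{h(m)}\qquad\text{for all } m\in\La;
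\end{equation}
\item[(c)] a torsion-free sheaf $\cL$ of rank one with ${\mc E}nd\,\cL=\cO_C$ and $\det\pi_*\cL\cong\cO_E$.
\end{enumerate}
Put $\cL(d)=\cL(\sum d(\al)P_\al)$. Define
\begin{equation}\label{Df}
D_f=\{x\in E\mid H^0(C,\cL(d_f)\otimes\pi^*Q_{-x})\neq0\},
\end{equation}
with the multiplicities given by the determinant of cohomology. For smooth $C$ this is the intersection of a translate of $E$ in the Jacobian with the theta divisor. The datum is {\it admissible} if all $D_f$ are finite and the divisors of adjacent faces are disjoint.

\begin{thm}\label{thm ell}
Formula \eqref{Df} defines a bijection from the isomorphism classes of admissible spectral data to $\mc B_N$.
\end{thm}

\begin{proof}
A spectral datum gives the lattice system $V_v=\pi_*\cL(d_v)$. Condition \eqref{cond} gives commuting isomorphisms \eqref{gam}. A bundle $V_f$ of degree zero is semistable exactly when $H^0(V_f\otimes Q_{-x})=0$ for some $x$, and then \eqref{Df} lists its factors. So an admissible datum gives a point of $\mc B_N$ by Theorem \ref{thm FM}.

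Now take the lattice system of a point of $\mc B_N$. Away from the points $\nu_\al$ all $V_v$ coincide. By (M1) the lifts of $\al$ cut the plane into strips, and the completed stalk of $V_v$ at $\nu_\al$ depends only on $k=d_v(\al)$. Denote it by $L_k$. Then
\begin{equation}\label{chain}
L_{k-1}\subset L_k,\qquad\dim L_k/L_{k-1}=1,\qquad\ga_mL_k=L_{k+\ma}.
\end{equation}
By (M1) the number $\ma$ takes all integer values.

We claim that $\cV$ is a simple module over $\C(E)[\ga_m]$. Let $\cV'$ be a submodule of dimension $N'$ and put $V_v'=V_v\cap\cV'$. By \eqref{chain} the steps of the induced chain at $\nu_\al$ all have the same dimension $\epsilon_\al\in\{0,1\}$. Comparing the determinants of $V'_{v+m}$ and $V'_v\otimes Q_{h(m)}$, we get
\[
\sum_\al\ma\Big(\epsilon_\al-\frac{N'}N\Big)\nu_\al\in\Pi\qquad\text{for all } m.
\]
Linear independence gives $N'/N=\epsilon_\al$, so $N'=0$ or $N'=N$. This proves the claim.

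Thus the $\ga_m$ generate a field of degree $N$ over $\C(E)$, and $\cV$ is one-dimensional over it. The elements of this field that preserve $V_{f_0}$ form a coherent sheaf of $\cO_E$-algebras. Let $C$ be its spectrum. Then $V_{f_0}=\pi_*\cL$ with $\cL$ as in (c).

Choose $m$ with $\ma=-1$ and put $a=\ga_m$. Let $L_0=L'\oplus L''$ be the Fitting decomposition, with $a$ topologically nilpotent on $L'$ and invertible on $L''$. The projectors lie in the completion of $\cO_C$. Since $\dim L'/aL'=1$, the module $L'$ is free of rank one over $\C[[a]]$. So every endomorphism of $L'$ commuting with $a$ is a power series in $a$. Hence the completion of $\cO_C$ over $\nu_\al$ has a direct factor $\C[[a]]$. This factor is a smooth point $P_\al$, and $L_k=a^{-k}L'\oplus L''$. It follows that $V_v=\pi_*\cL(d_v)$. Now \eqref{gam} and ${\mc E}nd\,\cL=\cO_C$ give \eqref{cond}.

Finally, suppose that the system came from a spectral datum. Then the $\ga_m$ are rational functions on its curve, and by the claim they generate its function field. So the construction recovers the datum.
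\end{proof}

The spectral data depend only on the polygon $\Delta$. Replacing $\Ga$ by another minimal graph with the same polygon changes only the vectors $d_f$.

\section{Isolated solutions}\label{sec iso}

\subsection{Prym flows}

Let $g(C)$ denote the arithmetic genus.

\begin{lem}\label{lem prym}
A solution with spectral curve $C$ lies on a subvariety of $\mc B_N$ of dimension $g(C)-1$.
\end{lem}

\begin{proof}
The kernel of the norm map $\on{Pic}^0C\to\on{Pic}^0E$ has dimension $g(C)-1$. It acts on the sheaves $\cL$ in (c) by tensor product. The action is free because ${\mc E}nd\,\cL=\cO_C$. Admissibility is an open condition, and $C$ has finitely many automorphisms over $E$. Now apply Theorem \ref{thm ell}.
\end{proof}

\subsection{Curves of genus one}

Let $\delta$ be the index in $\La$ of the sublattice generated by the classes of the zig-zag paths. The quotient is cyclic, since these classes are primitive.

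\begin{lem}\label{lem one}
Every spectral datum with $g(C)=1$ is admissible, and its divisors $D_f$ are cosets of one subgroup of $E$ of order $N$. The number of such data is
\begin{equation}\label{count}
N^{\,n-2}\sum_{G}|G/\delta G|,
\end{equation}
where $G=\Pi/\Pi'$ and $\Pi'$ runs over the sublattices of $\Pi$ of index $N$.
\end{lem}

\begin{proof}
The normalization of $C$ covers $E$, so $C$ is smooth and $\pi$ is unramified. Thus $C=\C/\Pi'$. The class of $\pi^*Q_x$ in $\on{Pic}^0C=C$ is $Nx$. Write $P_\al=\nu_\al+g_\al$ with $g_\al\in G$. Then \eqref{cond} says that $\sum_\al\ma g_\al=0$ for all $m$. This system has $N^{n-2}|G/\delta G|$ solutions. There are $N$ choices of $\cL$, and the $N$ deck transformations act freely on the data. This gives \eqref{count}.

If $\kappa\in C$ is the class of $\cL$, then
\begin{equation}\label{HL}
D_f=\Big\{x\in E\ \Big|\ Nx\equiv\kappa+\sum_\al d_f(\al)P_\al\pmod{\Pi'}\Big\}.
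\end{equation}
This is a coset of $N^{-1}\Pi'/\Pi$. For adjacent faces $d_f-d_g=\al-\beta$ with $P_\al\neq P_\beta$, so the cosets are disjoint.
\end{proof}

\begin{lem}\label{lem sep}
Let $(\nu_\al)$ lie outside a certain proper algebraic subset of $E^n$, depending on $N$. Then for every datum of genus one the sections $\ga_m$ separate the points of each fiber of $\pi$.
\end{lem}

\begin{proof}
Here $\ga_m$ is a meromorphic section of $\pi^*Q_{h(m)}^{-1}$ with divisor $-\sum\ma P_\al$. The points $P_\al$ lie in different fibers. So each of them is separated from the rest of its fiber by a zero of some $\ga_m$.

Fix $\Pi'$ and $\varepsilon\in G\setminus0$. Let $\varphi$ be the function on $C$ with divisor $N(0)-N(-\varepsilon)$, normalized so that the product of its $G$-translates is $1$. The ratio $R_m(p)=\ga_m(p+\varepsilon)/\ga_m(p)$ is a function on $C$, and the product of its $G$-translates is also $1$. Comparing divisors we get
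\[
R_m(p)^{N^2}=\prod_\al\varphi(p-P_\al)^{N\ma}.
\]
If $p$ and $p+\varepsilon$ are not separated, then the right-hand side equals $1$ for all $m$. These equations define a subgroup of codimension two in the torus with coordinates $\varphi(p-P_\al)$, and $\varphi$ is a finite map. As $p$ varies, the tuples $(P_\al)$ for which they hold lie in a proper subvariety of $C^n$. There are finitely many pairs $(\Pi',\varepsilon)$, and the lemma follows.
\end{proof}

\begin{thm}\label{thm iso}
Let $1,\tau,\nu_\al$ be linearly independent over $\Q$, and let $(\nu_\al)$ satisfy the condition of Lemma \ref{lem sep}. A point of $\mc B_N$ is isolated if and only if its spectral curve has genus one. Thus the isolated solutions are exactly the solutions \eqref{HL}, and their number is \eqref{count}.
\end{thm}

\begin{proof}
An isolated solution has $g(C)=1$ by Lemma \ref{lem prym}. Conversely, let $y$ have $g(C)=1$. Fix a black vertex $b$. The bundle $V_b=\Phi(\cM_b)$ is the same for all solutions. By the construction in Theorem \ref{thm FM}, the meromorphic maps $\ga_m$ on it can be chosen to depend continuously on the solution near $y$.

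Let $\nu\in E$ and trivialize the $Q_{h(m)}$ near $\nu$. Consider the polynomials in the $\ga_m$, where for $\nu=\nu_\al$ we allow only those $m$ with $\ma\leq0$. For every solution they are regular endomorphisms of $V_b$ near $\nu$, and regular functions on the spectral curve there. The allowed $m$ generate the group $\La$. So by Lemma \ref{lem sep} one of these polynomials has $N$ distinct eigenvalues on the fiber of $V_b$ at $\nu$, for the solution $y$.

The same then holds for all nearby points of $E$ and all nearby solutions. Since $E$ is compact, the spectral curve of any solution close to $y$ has $N$ distinct points in every fiber. Such a curve is unramified over $E$ and has genus one. By Lemma \ref{lem one} there are finitely many solutions of genus one. Hence $y$ is isolated.
\end{proof}

The $N$-torsion points of $E$ act on $\mc B_N$ by translation. By \eqref{HL} the orbit of an isolated solution has $N$ elements. The lattice $\Pi$ has $\sum_{d|N}d$ sublattices of index $N$. So we obtain formula \eqref{num}.

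\begin{cor}
If $\delta=1$, there are exactly $N^{n-3}\sum_{d|N}d$ isolated solutions up to translation. Every other solution lies in a family of positive dimension, swept out by the generalized Prym variety of its spectral curve.\qed
\end{cor}

\begin{thebibliography}{AGMZ}

\bibitem[AM]{AM} M.\,Adler, J.\,Moser, {\it On a class of polynomials connected with the Korteweg--de Vries equation}, Comm. Math. Phys. {\bf61} (1978), 1--30.

\bibitem[AGMZ]{AGMZ} A.\,Amariti, P.\,Glorioso, C.\,Mascherpa, A.\,Zanetti, {\it New Bethe vacua for $\mc N=2$ elliptic models}, arXiv:2609.20631.

\bibitem[AHL]{AHL} A.\,Arabi Ardehali, J.\,Hong, J.\,T.\,Liu, {\it Asymptotic growth of the 4d $\mc N=4$ index and partially deconfined phases}, JHEP {\bf07} (2020), 073.

\bibitem[BM]{BM} F.\,Benini, E.\,Milan, {\it A Bethe Ansatz type formula for the superconformal index}, Comm. Math. Phys. {\bf376} (2020), 1413--1440.

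\bibitem[BR]{BR} F.\,Benini, G.\,Rizi, {\it Superconformal index of low-rank gauge theories via the Bethe Ansatz}, arXiv:2102.03638.

\bibitem[BN]{BN} D.\,Ben-Zvi, T.\,Nevins, {\it From solitons to many-body systems}, Pure Appl. Math. Q. {\bf4} (2008), 319--361.

\bibitem[CKW]{CKW} C.\,Closset, H.\,Kim, B.\,Willett, {\it $\mc N=1$ supersymmetric indices and the four-dimensional A-model}, JHEP {\bf08} (2017), 090.

\bibitem[DGZ]{DGZ} M.\,De Marco, M.\,Graffeo, A.\,Zanetti, {\it Integrable systems, the geometry of Bethe equations, and the superconformal index}, arXiv:2612.14135.

\bibitem[EFK]{EFK} A.\,Eghrari, M.\,Fazzi, K.\,Krawczyk, {\it A polynomial method for solving the Bethe Ansatz equations}, arXiv:2612.11902.

\bibitem[Fo]{Fo} V.\,Fock, {\it Inverse spectral problem for GK integrable system}, arXiv:1503.00289.

\bibitem[GLY]{GLY} D.\,Galakhov, W.\,Li, M.\,Yamazaki, {\it Gauge/Bethe correspondence from quiver BPS algebras}, arXiv:2206.13340.

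\bibitem[GK]{GK} A.\,Goncharov, R.\,Kenyon, {\it Dimers and cluster integrable systems}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf46} (2013), 747--813.

\bibitem[GP]{GP} A.\,Gonz\'alez Lezcano, L.\,Pando Zayas, {\it Microstate counting via Bethe Ans\"atze in the 4d $\mc N=1$ superconformal index}, arXiv:1907.12841.

\bibitem[HL]{HL} J.\,Hong, J.\,T.\,Liu, {\it The topologically twisted index of $\mc N=4$ super-Yang--Mills on $T^2\times S^2$ and the elliptic genus}, JHEP {\bf07} (2018), 018.

\bibitem[Ka]{Ka} A.\,Kasman, {\it Nested Bethe Ansatz and finite dimensional canonical commutation relations}, arXiv:math-ph/0004030.

\bibitem[KLRR]{KLRR} R.\,Kenyon, W.\,Y.\,Lam, S.\,Ramassamy, M.\,Russkikh, {\it Dimers and circle patterns}, arXiv:1810.05616.

\bibitem[Kr]{Kr} I.\,Krichever, {\it Elliptic solutions of the Kadomtsev--Petviashvili equation and integrable systems of particles}, Funct. Anal. Appl. {\bf14} (1980), 282--290.

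\bibitem[KLWZ]{KLWZ} I.\,Krichever, O.\,Lipan, P.\,Wiegmann, A.\,Zabrodin, {\it Quantum integrable models and discrete classical Hirota equations}, Comm. Math. Phys. {\bf188} (1997), 267--304.

\bibitem[KV]{KV} I.\,Krichever, A.\,Varchenko, {\it Incarnations of XXX $\widehat{\mathfrak{sl}_N}$ Bethe ansatz equations and integrable hierarchies}, arXiv:1907.12198.

\bibitem[Mi]{Mi} G.\,Mikhalkin, {\it Real algebraic curves, the moment map and amoebas}, Ann. of Math. {\bf151} (2000), 309--326.

\bibitem[Po]{Po} A.\,Polishchuk, {\it Abelian varieties, theta functions and the Fourier transform}, Cambridge University Press, 2003.

\bibitem[SW]{SW} G.\,Segal, G.\,Wilson, {\it Loop groups and equations of KdV type}, Publ. Math. IH\'ES {\bf61} (1985), 5--65.

\bibitem[W]{W} G.\,Wilson, {\it Collisions of Calogero--Moser particles and an adelic Grassmannian}, Invent. Math. {\bf133} (1998), 1--41.

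\end{thebibliography}

\end{document}
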